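\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Zb}{\bar{Z}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Geometry from geodesics without quadratic light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ehlers, Pirani, Schild construction and its refinements begin with
quadratic light cones. We allow any smooth, strongly convex cones and require
only that light rays be autoparallels of the connection governing free fall.
These conditions do not lead to Weyl geometry. In every dimension $n\geq4$,
every spatially flat Robertson--Walker spacetime with nonconstant Hubble rate
is a smooth limit of explicit, globally hyperbolic models in which no cone is
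quadratic, no linear connection preserves the cones, and no Weyl connection of
any signature describes free fall. We then show that in four dimensions one
scalar vacuum equation, stated without a metric, replaces the quadratic axiom.
If light undergoes no Ricci focusing at an event, then either the projective
curvature vanishes there or the light cone is quadratic. The proof counts the
zeros of the cubic form of the celestial sphere. Consequently a vacuum
spacetime in which every light ray meets curvature is a Lorentzian
Einstein--Weyl geometry.
\end{abstract}

\section{Overview}

\subsection{The quadratic cone in the Ehlers, Pirani, Schild program}

Ehlers, Pirani, and Schild \cite{EPS} obtain a conformal structure from light
and a projective structure from freely falling particles, and they link the two
by making light rays autoparallel. Matveev and Scholz \cite{MS} proved that the
projective class then contains a Weyl connection for the conformal structure.
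Matveev and Trautman \cite{MT} gave the criterion for a Levi-Civita connection.
Wheeler \cite{Wheeler} admitted torsion and nonmetricity. He argued that the
measurements lead to an $SO(4,2)$ connection, and that a field equation is
needed to reach integrable Weyl geometry.

All of these works use quadratic cones, and the group $SO(4,2)$ presupposes
them. In \cite{EPS} the quadratic form is the Hessian of a product of radar
times, which is postulated to remain twice differentiable at coincidence.
L\"ammerzahl and Perlick \cite{LP} and Bernal, Javaloyes, and S\'anchez
\cite{BJS} have stressed that this postulate is what excludes other convex
cones. We ask what survives without it, and whether a field equation can take
its place.

Two kinds of nonquadratic example are well known. In the Berwald spacetimes
proposed by Tavakol and Van den Bergh \cite{TV,Pfeifer}, the cones are parallel
for a symmetric connection. In geometries of Busemann's type \cite{Busemann},
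particles move on straight lines and light moves on the lines tangent to a
convex body. For smooth, strongly convex cones, free fall in both cases is
still locally that of a Weyl connection.\footnote{The projective automorphism
group of such a cone is compact unless the cone is quadratic \cite{Socie}. In
either case the holonomy of a connection preserving the cones preserves a
Lorentzian form up to scale.} The local geometry of general cones was developed
by Holland and Sparling \cite{HS} and Makhmali \cite{Makhmali}. The closest
rigidity result we know is due to Kry\'nski \cite{Krynski}: in three
dimensions, if all the cones are linearly equivalent to one generic model and
the light rays are autoparallel, the structure is flat. We assume neither that
the cones are mutually equivalent nor that their shape is generic.

\subsection{Measuring focusing}

Call a field of cones and a connection \emph{compatible} if every light ray is
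an unparameterized autoparallel. Tidal forces along a ray with tangent $v$ then
act on an $(n-2)$-dimensional screen, and also on the one direction transverse
to the wavefront. Comparing the two actions gives a projectively invariant
scalar $\Phi(v)$, the \emph{Ricci focusing}, defined in Eq.~(\ref{Phi}). For a
Lorentzian metric or a Weyl geometry it equals $\Ric(v,v)$. Thus
\begin{equation}
\Phi=0\label{vacuum}
\end{equation}
is the vacuum Einstein equation with an unspecified cosmological constant,
written in terms of light rays and particle paths alone.

Our first result is that compatibility by itself does not give Weyl geometry,
even for the particles.

\begin{theorem}\label{T1}
Let $n\geq4$, let $g=-d\tau^{2}+b(\tau)^{2}|dy|^{2}$ on
$I\times\mathbb{R}^{n-1}$, and let $\mathsf{h}=b^{-1}db/d\tau$. For each
$\varepsilon>0$ this manifold carries a globally hyperbolic field of strongly
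convex cones and a compatible symmetric connection, both real analytic if $b$
is, with the following properties.
\begin{enumerate}
\item[(a)] As $\varepsilon\to0$, the cones and the projective structure
converge to those of $g$, smoothly on compact sets.
\item[(b)] No light cone is quadratic.
\item[(c)] At an event where $d\mathsf{h}/d\tau\neq0$, the focusing $\Phi$ is
nonzero on every ray and has the same sign as for $g$.
\item[(d)] No neighborhood of such an event carries a Weyl connection with the
same unparameterized autoparallels, for any conformal structure of any
signature. No neighborhood carries a linear connection, with or without
torsion, that preserves the cones.
\end{enumerate}
\end{theorem}

The next two results show that the vacuum equation removes this freedom in four
dimensions. We write $W$ for Weyl's projective curvature.

\begin{theorem}\label{T2}
Let a compatible pair be given in four dimensions, and let $W\neq0$ at an event
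$x$. If $\Phi=0$ for all light rays through $x$, then the light cone at $x$ is
quadratic. The same conclusion holds if, instead, the tidal map is a multiple
of the identity on every screen at $x$.
\end{theorem}

\begin{theorem}\label{T3}
Let a compatible pair on a four-dimensional manifold $\mathcal{M}$ satisfy
Eq.~(\ref{vacuum}).
\begin{enumerate}
\item[(a)] On the open set where $W\neq0$, the cones are those of a Lorentzian
conformal structure and the projective class contains an Einstein--Weyl
connection for it. On the interior of the complement, free fall is projectively
flat and the cones have the local form (\ref{flat}).
\item[(b)] The Einstein--Weyl conclusion holds on all of $\mathcal{M}$ if every
inextendible light ray passes through an event where $W\neq0$. It also holds on
all of $\mathcal{M}$ if $\mathcal{M}$ is connected, the pair is real analytic,
and $W\not\equiv0$.
\item[(c)] The Einstein--Weyl geometry is integrable, and so locally given by a
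metric with $\Ric=\Lambda g$, exactly when every endomorphism $W(X,Y)$ is an
infinitesimal symmetry of the light cone.
\end{enumerate}
\end{theorem}

In \cite{Wheeler} the field equations reduce a conformal geometry that is
already present. Here the field equation produces the conformal geometry, and
Theorem \ref{T1} shows that compatibility alone cannot.

\subsection{A note on torsion and regularity}

Autoparallels depend only on the symmetric part of a connection. We may
therefore start from an arbitrary linear connection, as in \cite{Wheeler}, and
let $\nabla$ denote its symmetric part. The results place no restriction on the
torsion. All fields are $C^{\infty}$, and nothing is assumed about
differentiability at the vertex of a cone.

\section{Compatible cones and connections}

In this Section we turn compatibility into a first order equation and find its
consequence for the curvature. The dimension is any $n\geq3$.

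\subsection{Light rays}

We describe light by its wave covectors. These form a smooth conic hypersurface
$\Sigma\subset T^{*}\mathcal{M}\setminus0$, given locally by $H(x,p)=0$, where
$H$ is homogeneous of some degree $k$ in $p$ and
\[
v^{i}\equiv\partial^{i}H\neq0,\qquad\partial^{i}\equiv\partial/\partial p_{i}.
\]
Each $\Sigma_{x}$ is required to be \emph{strongly convex}: it is the cone over
a closed convex hypersurface, with definite second fundamental form, in an
affine hyperplane. The Hessian $H^{ij}=\partial^{i}\partial^{j}H$, restricted
to the tangent space of $\Sigma_{x}$, is then degenerate only along $p$.

With a suitable sign for $H$, the vectors $v$ generate the dual cone
$\mathcal{C}_{x}\subset T_{x}\mathcal{M}$, the light cone. It is also strongly
convex, and its tangent hyperplane at $v$ is $\ker p$. Light rays are the
projections to $\mathcal{M}$ of the solutions of Hamilton's equations on
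$\Sigma$. Up to parameterization they do not depend on the choice of $H$. They
are the usual geodesics of a cone structure \cite{HS,JS,Makhmali}, and for
quadratic cones they are the null geodesics.

\subsection{The compatibility condition}

Let $D_{i}=\partial_{i}+\Gamma_{ij}^{l}p_{l}\partial^{j}$ be the horizontal
derivative defined by $\nabla$, extended covariantly so that $D_{i}p_{j}=0$.

\begin{lemma}\label{L1}
The pair $(\Sigma,\nabla)$ is compatible if and only if, for some function $Q$,
\begin{equation}
D_{i}H=Qp_{i}\qquad\text{on }\Sigma.\label{compat}
\end{equation}
\end{lemma}

\begin{proof}
Hamilton's equations read $\dot{x}^{i}=v^{i}$ and $\nabla_{v}p_{i}=-D_{i}H$.
The acceleration of a ray is therefore
\begin{equation}
\nabla_{v}v^{j}=v^{i}\partial^{j}D_{i}H-H^{ij}D_{i}H
=\partial^{j}\left(v^{i}D_{i}H\right)-2H^{ij}D_{i}H.\label{acc}
\end{equation}
If (\ref{compat}) holds, then $v^{i}D_{i}H$ vanishes on $\Sigma$, so its
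$p$-gradient is proportional to $v$. Also $H^{ij}p_{i}=(k-1)v^{j}$. Hence the
acceleration is proportional to $v$.

Conversely, suppose the acceleration is proportional to $v$. Contracting
(\ref{acc}) with $p_{j}$ and using homogeneity gives
$0=[(2k-1)-2(k-1)]\,v^{i}D_{i}H=v^{i}D_{i}H$ on $\Sigma$. So the covector
$D_{i}H$ is tangent to $\Sigma_{x}$, and (\ref{acc}) shows that $H^{ij}D_{i}H$
is proportional to $v^{j}$. Thus $D_{i}H$ is a degenerate direction of the
restricted Hessian, and must be proportional to $p_{i}$.
\end{proof}

After extending $Q$ smoothly, we may write (\ref{compat}) near $\Sigma$ as
\begin{equation}
D_{i}H=Qp_{i}+\alpha_{i}H\label{compat2}
\end{equation}
with smooth $\alpha_{i}(x,p)$.

\subsection{Tidal forces and focusing}

We use $R(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$ and Weyl's decomposition
\cite{Weyl}
\begin{equation}
R(X,Y)U=W(X,Y)U+P(Y,U)X-P(X,U)Y-\bigl(P(X,Y)-P(Y,X)\bigr)U.\label{decomp}
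\end{equation}
The tensor $W$ is totally trace-free and satisfies the first Bianchi identity,
and $\Ric(Y,U)=nP(Y,U)-P(U,Y)$. A projective change of $\nabla$ alters only
$P$.

The Ricci identity gives
$(D_{i}D_{j}-D_{j}D_{i})H=p(R(\partial_{i},\partial_{j})v)$. By
(\ref{compat2}), every term of $D_{i}D_{j}H$ contains a factor $p_{i}$,
$p_{j}$, or $H$. Therefore, for $p\in\Sigma$,
\begin{equation}
p\bigl(R(X,Y)v\bigr)=p\bigl(W(X,Y)v\bigr)=0\qquad\text{for all }X,Y\in\ker p.
\label{curv}
\end{equation}

The tidal map $J_{v}Y=R(Y,v)v$ annihilates $v$, and by (\ref{curv}) it
preserves $\ker p$. It therefore acts on the screen $S=\ker p/\mathbb{R}v$, and
it acts on the line $T_{x}\mathcal{M}/\ker p$ by a number $\kappa$. Define
\begin{equation}
\Phi(v)\equiv\operatorname{tr}\bigl((J_{v}-\kappa)|_{S}\bigr)
=\Ric(v,v)-(n-1)\kappa.\label{Phi}
\end{equation}
Modulo $v$, the terms of (\ref{decomp}) involving $P$ add only a multiple of
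the identity to $J_{v}$. Hence $(J_{v}-\kappa)|_{S}$ and $\Phi$ are projectively
invariant and may be computed from $W$. Since $W$ is trace-free,
\begin{equation}
p\bigl(W(Y,v)v\bigr)=-\frac{\Phi(v)}{n-1}\,p(Y)\qquad\text{for all }Y.
\label{PhiW}
\end{equation}
The curvature of a Weyl connection takes values in the linear conformal
algebra. For its own null cone this gives $\kappa=0$ and $\Phi(v)=\Ric(v,v)$.

\subsection{Projectively flat free fall}

If $W=0$ on an open set, there are local coordinates in which the autoparallels
are straight lines \cite{Weyl}, and we may take $\Gamma=0$. Condition
(\ref{compat}) then says that $\Sigma$ is tangent to all vectors
$X^{i}\partial_{i}$ with $p(X)=0$. These span the tangent spaces to the fibers
of the submersion $(x,p)\mapsto(p,p_{i}x^{i})$. So the compatible cones are
exactly those given, near each point of $\Sigma$, by a homogeneous equation
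\begin{equation}
G\left(p_{1},\ldots,p_{n},p_{i}x^{i}\right)=0.\label{flat}
\end{equation}
All of them satisfy the vacuum equation. They include constant cones and the
cones of tangent lines to a convex body.

\section{Cosmologies with no Weyl connection}

Here we prove Theorem \ref{T1}. The dispersion relation fixes the ratio of a
geometric mean to an arithmetic mean. The geometric mean by itself is the
Berwald--Mo\'or function of Finsler geometry \cite{Asanov}, whose cone is
polyhedral. Combining it with the arithmetic mean gives smooth cones. In this
Section all sums over $i$ are written explicitly.

\subsection{Construction}

Fix weights $a_{1},\ldots,a_{n}>0$ with $\sum a_{i}=1$, regarded as a covector
$a$ on $\mathbb{R}^{n}$. Put $t=\sum a_{i}x^{i}$ and $s=\sum p_{i}$. Let
$r(t)>0$ be a smooth function on an interval, and let $q=-dr/dt$. On the
corresponding slab, for covectors with all $p_{i}>0$, define
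\begin{equation}
H=\sum_{i}a_{i}\ln\frac{p_{i}}{a_{i}}-\ln s+r(t),\qquad
\nabla_{X}Y=\partial_{X}Y+q(t)\,X\circ Y,\label{model}
\end{equation}
where $(X\circ Y)^{i}=X^{i}Y^{i}$. The only nonzero connection coefficients are
$\Gamma_{ii}^{i}=q$, and the dispersion relation is
\[
\prod_{i}\left(\frac{p_{i}}{a_{i}}\right)^{a_{i}}=e^{-r(t)}\sum_{i}p_{i}.
\]

On the simplex $s=1$, the function $\sum a_{i}\ln(a_{i}/p_{i})$ has positive
definite Hessian, has minimum $0$ at $p=a$, and diverges at the boundary. Its
level set at height $r>0$ is therefore closed, analytic, and strongly convex.
The covector $dt=a$ lies inside it. The cones depend only on $t$, so the
coordinate speeds of causal curves are bounded on compact $t$-intervals. The
surfaces of constant $t$ are thus Cauchy surfaces.

We have $v^{i}=a_{i}/p_{i}-1/s$, and so
\[
D_{i}H=a_{i}\frac{dr}{dt}+qp_{i}v^{i}=-\frac{q}{s}\,p_{i}.
\]
By Lemma \ref{L1}, \emph{the pair (\ref{model}) is compatible for every
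positive function $r$}.

\subsection{The Robertson--Walker limit}

Given $b(\tau)$, define $t$ by $d\tau=b^{2}dt$, so that
$g=-b^{4}dt^{2}+b^{2}|dy|^{2}$. Choose
\[
r=\frac{\varepsilon^{2}}{2b^{2}},\qquad\text{so that}\qquad
q=\varepsilon^{2}\mathsf{h},\qquad
q'\equiv\frac{dq}{dt}=\varepsilon^{2}b^{2}\frac{d\mathsf{h}}{d\tau}.
\]
Let $u=(1,\ldots,1)$, and let $e_{A}$, $A=1,\ldots,n-1$, be a basis of $\ker a$
that is orthonormal for $\sum a_{i}X^{i}Y^{i}$. Then $u$ is the unit of the
product $\circ$, and $e_{A}\circ e_{B}=\delta_{AB}u+S_{ABC}e_{C}$ with constant
$S_{ABC}$. Identify the slab with $I\times\mathbb{R}^{n-1}$ by
$x=tu+\varepsilon^{-1}y^{A}e_{A}$. The momenta $(\omega,k_{A})$ conjugate to
$(t,y^{A})$ satisfy $p_{i}=a_{i}(\omega+\varepsilon k_{A}e_{A}^{i})$. Hence
\[
\varepsilon^{-2}H=\frac{1}{2b^{2}}
+\varepsilon^{-2}\sum_{i}a_{i}\ln\left(1+\varepsilon\frac{k_{A}e_{A}^{i}}{\omega}\right)
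=\frac{1}{2b^{2}}-\frac{|k|^{2}}{2\omega^{2}}+O(\varepsilon),
\]
with all derivatives, on compact sets of $(t,k/\omega)$. Zero is a regular
value of the limit, and its zero set is the null cone of $g$. The connection
becomes
\[
\Gamma_{AB}^{t}=\mathsf{h}\,\delta_{AB},\qquad
\Gamma_{AB}^{C}=\varepsilon\mathsf{h}\,S_{ABC},\qquad
\Gamma_{tA}^{B}=\varepsilon^{2}\mathsf{h}\,\delta_{A}^{B},\qquad
\Gamma_{tt}^{t}=\varepsilon^{2}\mathsf{h}.
\]
The Levi-Civita connection of $g$ has $\Gamma_{AB}^{t}=\mathsf{h}\delta_{AB}$,
$\Gamma_{tA}^{B}=\delta_{A}^{B}\,\partial_{t}\ln b$, and
$\Gamma_{tt}^{t}=2\partial_{t}\ln b$. It differs from the limit
$\varepsilon\to0$ by the projective change with 1-form $d\ln b$. This proves
(a).

\subsection{Curvature and focusing}

The product $\circ$ is commutative and associative, so the terms of the
curvature quadratic in $q$ cancel:
\begin{equation}
R(X,Y)U=q'\bigl(a(X)\,Y-a(Y)\,X\bigr)\circ U.\label{Rmodel}
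\end{equation}
Normalize $s=1$, so that $p_{i}v^{i}=a_{i}-p_{i}$ for each $i$. Then
$p(J_{v}Y)=q'a(v)\,p(Y)$, that is, $\kappa=q'a(v)$. Here
$a(v)=\sum a_{i}^{2}/p_{i}-1>0$ by the Cauchy--Schwarz inequality.

For the inner product $\sum p_{i}X^{i}Y^{i}$, the orthogonal complement of $v$
in $\ker p$ is $\ker p\cap\ker a$, which we identify with the screen. For $Y$
in this subspace, $((J_{v}-\kappa)Y)^{i}=-q'a(v)\,a_{i}Y^{i}/p_{i}$. The inner
product of this vector with $Y$ is $-q'a(v)\sum a_{i}(Y^{i})^{2}$. Taking the
trace shows that $\Phi$ has the sign of $-d\mathsf{h}/d\tau$ on every ray. For
$g$ itself, $\Ric(v,v)=-(n-2)(d\mathsf{h}/d\tau)\,d\tau(v)^{2}$ on null
vectors. This proves (c).

\subsection{An algebraic obstruction}

Parts (b) and (d) follow from one property of the 1-form
\[
\vartheta=\sum_{i}a_{i}\frac{dp_{i}}{p_{i}}-\frac{ds}{s},
\]
which is the differential of $H$ in a single cotangent space.

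\begin{lemma}\label{L2}
Let $F(p)$ be an irreducible complex homogeneous polynomial of degree $d$, not
proportional to $s$ or to any $p_{i}$. Suppose that $dF\wedge\vartheta=0$ at
the points of $\{F=0\}$ where $\vartheta$ is defined. Then
$F\equiv c_{i}s^{d}$ modulo $p_{i}$, with $c_{i}\neq0$, for every $i$, and
$d\geq n$.
\end{lemma}

\begin{proof}
The points of $\{F=0\}$ where $dF\neq0$ and $\vartheta$ is defined form a
connected, dense submanifold, on which $\vartheta$ pulls back to zero.
Integrating the real part of $\vartheta$ and using continuity gives
\[
\prod_{i}|p_{i}|^{a_{i}}=c\,|s|\qquad\text{on }\{F=0\},
\]
with a constant $c>0$. The restriction of $F$ to $p_{i}=0$ is therefore a
nonzero polynomial that vanishes only where $s=0$. So it equals $c_{i}s^{d}$.
In particular $F$ vanishes on $\{p_{i}=s=0\}$. The restriction of $F$ to $s=0$
is then a nonzero polynomial divisible by the $n$ pairwise nonproportional
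linear forms $p_{i}$, and $d\geq n$.
\end{proof}

The Lemma applies to any irreducible homogeneous $F$ that vanishes on a cone
$\Sigma_{x}$. Indeed $dF\wedge\vartheta=0$ on $\Sigma_{x}$, and $\Sigma_{x}$ is
Zariski dense in $\{F=0\}$ because it is a real hypersurface of
$\mathbb{R}^{n}$. Thus $\Sigma_{x}$ is not quadratic, and neither is its dual
$\mathcal{C}_{x}$. This proves (b).

Next, suppose that near an event with $q'\neq0$ the projective class contains a
Weyl connection. Let $\sigma$ be the inverse of one of its metrics. Take a
complex covector $p$ with $\sigma(p,p)=0$, not proportional to $a$, and put
$w=\sigma(p,\cdot)$. The curvature $\tilde{R}$ of the Weyl connection takes
values in the linear conformal algebra, so $p(\tilde{R}(X,Y)w)=0$. By
(\ref{decomp}), $p(R(X,Y)w)=0$ whenever $X,Y\in\ker p$. Choose $a(X)=1$ and
$a(Y)=0$. Then (\ref{Rmodel}) gives
\[
\sum_{i}p_{i}w^{i}Y^{i}=0\qquad\text{for all }Y\in\ker p\cap\ker a.
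\]
Hence $p_{i}w^{i}=c_{1}a_{i}+c_{2}p_{i}$ for each $i$, and summing over $i$
gives $c_{1}+c_{2}s=0$. Wherever $\vartheta$ is defined this says that
$w^{i}=c_{1}(a_{i}/p_{i}-1/s)$. The irreducible quadratic $F=\sigma(p,p)$
therefore satisfies the hypothesis of Lemma \ref{L2}, which is impossible since
$n>2$.

Finally, suppose that some linear connection preserves the cones near such an
event. Choose a nearby event $x$ with $q\neq0$. The horizontal lift of $u$ is
tangent to $\Sigma$, so there is a linear map $L$ with $\vartheta(Lp)=q$ on
$\Sigma_{x}$. The homogeneous polynomial
\[
N(p)=s\,p_{1}\cdots p_{n}\,\bigl(\vartheta(Lp)-q\bigr)
\]
has degree $n+1$ and vanishes on $\Sigma_{x}$. It is nonzero, because
$\vartheta$ vanishes at $p=a$. Since $\Sigma_{x}$ is connected and analytic,
some irreducible factor $F$ of $N$ vanishes on $\Sigma_{x}$. By Lemma \ref{L2}
it has degree $d\geq n$, and modulo $p_{i}$ the power $s^{d}$ divides
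\[
N\equiv a_{i}(Lp)_{i}\,s\prod_{j\neq i}p_{j}.
\]
As $d\geq3$, this forces $N\equiv0$ modulo $p_{i}$. So $Fp_{1}\cdots p_{n}$
divides $N$, which contradicts $\deg N=n+1$. This proves (d) and completes the
proof of Theorem \ref{T1}.

\section{Curvature on the celestial sphere}

We now set $n=4$ and prove Theorem \ref{T2}. The argument takes place at one
event. We write $T=T_{x}\mathcal{M}$, and $W$ is a fixed tensor on $T$. All
derivatives are taken along the celestial sphere
$\mathbb{P}\mathcal{C}_{x}\subset\mathbb{P}T$.

We use the classical Wilczynski frame of a surface in projective space, in its
Pl\"ucker form (see \cite{Ferapontov}). The last step is an index count in the
manner of Hopf's theorem on spheres of constant mean curvature \cite{Hopf}. The
new ingredient is the identity (\ref{key}).

\subsection{A frame of bivectors}

The second fundamental form makes the celestial sphere a Riemann sphere. Let
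$z$ be a local holomorphic coordinate, write $\partial=\partial/\partial z$,
and let $v(z,\bar{z})\in\mathcal{C}_{x}$ be a lift. Then
$v,\partial v,\db v,\partial\db v$ is a basis of $T\otimes\mathbb{C}$, and
$\partial^{2}v$ lies in the span of the first three. Scale $v$ so that
\begin{equation}
-2\,v\wedge\partial v\wedge\db v\wedge\partial\db v=\Omega,\label{norm}
\end{equation}
where $\Omega$ is a fixed imaginary 4-vector, the same in every chart. If
$\theta$ is the coefficient of $\partial v$ in $\partial^{2}v$, applying
$\partial$ to (\ref{norm}) gives $2\theta\Omega=0$. Therefore
\[
\partial^{2}v\equiv\beta\,\db v\pmod{v}.
\]
The function $\beta$ represents the Fubini--Pick cubic form. We use three
classical facts about it \cite{NS,Ferapontov,CG}.
\begin{enumerate}
\item[(F1)] A connected surface with $\beta\equiv0$ is contained in a quadric.
\item[(F2)] The form $\beta$ vanishes at a point exactly when a defining
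function of the surface, restricted to the tangent plane there, has its cubic
Taylor term divisible by its quadratic term.
\item[(F3)] The dual surface has cubic form $-\beta$.
\end{enumerate}

Define the bivectors
\[
Z=Z_{0}=v\wedge\partial v,\qquad Z_{m}=\db^{\,m}Z,\qquad\Zb_{m}=\partial^{m}\Zb.
\]
In this Section a prime on a function denotes $\db$. We have
\begin{equation}
\partial Z=\beta\Zb,\qquad
\partial Z_{1}=\beta'\Zb+|\beta|^{2}Z,\qquad
\partial Z_{2}\in\operatorname{span}(\Zb,Z,Z_{1}),\label{frame}
\end{equation}
together with the conjugate equations.

Define a symmetric bilinear form on bivectors by
$A\wedge B=\langle A,B\rangle\Omega$. It satisfies
$\overline{\langle A,B\rangle}=-\langle\bar{A},\bar{B}\rangle$. Since
$Z_{1}=\db v\wedge\partial v+v\wedge\partial\db v$, we find directly that
$\langle Z,Z\rangle=\langle Z,\Zb\rangle=0$ and
$\langle Z_{1},Z_{1}\rangle=1$. Differentiation gives
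\begin{equation}
\langle Z,Z_{1}\rangle=\langle Z_{1},Z_{2}\rangle=0,\qquad
\langle Z,Z_{2}\rangle=-1,\qquad
\langle Z_{l},\Zb_{m}\rangle=0\quad(l,m\leq2).\label{gram}
\end{equation}
For the last relations, apply $\db$ twice to $\langle Z,\Zb\rangle=0$, and then
$\partial$ twice using (\ref{frame}). Hence
$Z,Z_{1},Z_{2},\Zb,\Zb_{1},\Zb_{2}$ is a basis. One more derivative gives
$\langle\Zb_{3},Z\rangle=-\beta$, $\langle\Zb_{3},Z_{1}\rangle=-\beta'$, and
$\langle\Zb_{3},\Zb\rangle=0$, so that
\begin{equation}
\Zb_{3}\equiv\beta Z_{2}-\beta'Z_{1}\pmod{Z,\Zb,\Zb_{1}}.\label{third}
\end{equation}

\subsection{The projective curvature as a trilinear form}

For a bivector $C$, the trace-free endomorphism $W(C)$ acts on bivectors as a
derivation. Set
\[
(A,B|C)\equiv\langle W(C)A,B\rangle.
\]
This form has constant coefficients, is antisymmetric in $A$ and $B$, and obeys
$\overline{(A,B|C)}=-(\bar{A},\bar{B}|\bar{C})$. It vanishes only if $W=0$. It
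also satisfies
\begin{equation}
(A,B|C)+(B,C|A)+(C,A|B)=0,\qquad\sum_{m}(A,E_{m}|E^{m})=0,\label{ids}
\end{equation}
where $E_{m}$ and $E^{m}$ are dual bases of bivectors. To see this, recall that
the trace-free tensors satisfying the first Bianchi identity form an
irreducible representation of $SL(T)$ of dimension $64$. The two left sides of
(\ref{ids}) define equivariant linear maps from it to spaces of dimension $20$
and $6$. Both maps must be zero.

Normalize the wave covector of $v$ by $p(\partial\db v)=1$. Then
$(Z,\Zb|C)=-\frac{1}{2}p(W(C)v)$. Equations (\ref{curv}) and (\ref{PhiW})
become
\begin{equation}
(Z,\Zb|Z)=(Z,\Zb|\Zb)=0,\qquad
(Z,\Zb|Z_{1})=(Z,\Zb|\Zb_{1})=-\tfrac{1}{6}\Phi.\label{start}
\end{equation}
Apply $\partial$ and $\db$ to the first of these, and use the cyclic identity.
This gives
\begin{equation}
(Z,\Zb_{1}|Z)=0,\qquad(Z_{1},\Zb|Z)=\tfrac{1}{6}\Phi,\qquad
(Z,Z_{1}|\Zb)=-\tfrac{1}{3}\Phi.\label{first}
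\end{equation}
Now define
\[
\psi\equiv(Z,Z_{1}|Z).
\]
By (\ref{first}), $\psi=(Z,Z_{1}+\Zb_{1}|Z)$, and
$Z_{1}+\Zb_{1}=2v\wedge\partial\db v$. It follows that $\psi$ is the
coefficient of $\db v$ in $W(v,\partial v)v$. So $\psi$ measures the shear
produced by the tidal map, and it vanishes when that map is a multiple of the
identity on the screen. From (\ref{frame}), (\ref{start}), and (\ref{first}),
\begin{equation}
\partial\psi=\beta(\Zb,Z_{1}|Z)+\beta(Z,Z_{1}|\Zb)=-\tfrac{1}{2}\beta\Phi.
\label{dpsi}
\end{equation}

Under a holomorphic change of coordinate $z=z(w)$ with $\zeta=dz/dw$, the
normalization (\ref{norm}) replaces $v$ by $v/|\zeta|$. Then $Z$ becomes
$Z/\bar{\zeta}$, and $Z_{1}$ changes by a multiple of $Z$. Hence $\psi$ becomes
$\psi/\bar{\zeta}^{2}$ and $\beta$ becomes $\beta\zeta^{2}/\bar{\zeta}$. In
terms of the canonical bundle $K$ of the sphere,
\begin{equation}
\bar{\psi}\text{ is a section of }K^{-2},\text{ of degree }4,\qquad
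\beta\text{ is a section of }K^{2}\otimes\bar{K}^{-1},\text{ of degree }-6.
\label{degrees}
\end{equation}
The second number is the known total index of the quadratic points of a convex
surface \cite{CG}.

\subsection{An identity in vacuum}

Suppose that $\Phi=0$ on an open subset of the sphere. There we have
\begin{align}
(Z,\Zb|C) & =0 &  & \text{for }C=Z,\ Z_{1},\ \Zb,\ \Zb_{1},\label{z1}\\
(Z,\Zb_{1}|C) & =0 &  & \text{for }C=Z,\ Z_{1},\ \Zb,\label{z2}\\
(\Zb,\Zb_{1}|C) & =0 &  & \text{for }C=Z,\ Z_{1},\label{z3}\\
(Z,\Zb_{2}|C) & =0 &  & \text{for }C=Z,\ Z_{1}.\label{z4}
\end{align}
Equation (\ref{z1}) is (\ref{start}), and applying $\partial$ to it gives
(\ref{z2}). The case $C=Z$ of (\ref{z3}) follows from the cyclic identity, and
applying $\db$ to that case gives the case $C=Z_{1}$. Applying $\partial$ to
(\ref{z2}) and using (\ref{z3}) gives (\ref{z4}).

Name four further components:
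\[
\lambda=(Z,Z_{1}|Z_{1}),\qquad\mu=(Z,Z_{2}|Z),\qquad
\chi=(Z,Z_{2}|Z_{1}),\qquad\eta=(Z,\Zb_{2}|\Zb).
\]
Let $C$ be $Z$ or $Z_{1}$, and let $\beta_{C}$ be $\beta$ or $\beta'$
respectively, so that $\partial C\equiv\beta_{C}\Zb$ modulo $Z$. Since
$(\Zb,\Zb_{1}|\Zb)=-\bar{\psi}$, applying $\partial$ to (\ref{z3}) gives
$(\Zb,\Zb_{2}|C)=\beta_{C}\bar{\psi}$. Applying $\partial$ to (\ref{z4}) then
gives
\[
\beta\beta_{C}\bar{\psi}+(Z,\Zb_{3}|C)+\beta_{C}\eta=0.
\]
Substitute (\ref{third}) and use (\ref{z1}) and (\ref{z2}). The two choices of
$C$ yield
\begin{align}
\beta\mu-\beta'\psi+\beta\,(\eta+\beta\bar{\psi}) & =0,\label{e1}\\
\beta\chi-\beta'\lambda+\beta'(\eta+\beta\bar{\psi}) & =0.\label{e2}
\end{align}

We next express $\lambda+\mu$ and $\chi$ through $\psi$. Differentiating the
definitions,
\[
\psi'=\lambda+\mu,\qquad\lambda'=\chi+(Z,Z_{1}|Z_{2}),\qquad
\mu'=\chi+(Z_{1},Z_{2}|Z)+(Z,Z_{3}|Z).
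\]
The cyclic identity gives $(Z,Z_{1}|Z_{2})+(Z_{1},Z_{2}|Z)=\chi$. By the
conjugate of (\ref{third}), $Z_{3}$ has no $Z_{2}$ component. Equations
(\ref{z1}), (\ref{z2}), and (\ref{z4}) then give $(Z,Z_{3}|Z)=f\psi$, where
$f=\langle Z_{3},Z_{1}\rangle$ is smooth. Therefore
\begin{equation}
\lambda+\mu=\psi',\qquad3\chi=\psi''-f\psi.\label{derivs}
\end{equation}
Multiply (\ref{e2}) by $\beta$ and subtract $\beta'$ times (\ref{e1}). The
unknown $\eta$ drops out, and we are left with
\begin{equation}
\psi\,(\beta')^{2}-\psi'\beta\beta'+\tfrac{1}{3}\left(\psi''-f\psi\right)\beta^{2}=0.
\label{key}
\end{equation}

\subsection{Vanishing shear}

Equation (\ref{key}) is empty when $\psi=0$, so we treat this case separately.

\begin{lemma}\label{L3}
If $\psi=0$ and $\beta\neq0$ on a nonempty open subset of the sphere, then
$W=0$.
\end{lemma}

\begin{proof}
By (\ref{dpsi}), $\Phi=0$ on that set, so the preceding Subsection applies.
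Equations (\ref{e1}) and (\ref{derivs}) give $\mu=-\eta$, $\lambda=\eta$, and
$\chi=0$. Applying $\partial$ to $(Z,\Zb|\Zb_{1})=0$ and to
$(Z,\Zb_{1}|\Zb)=0$ gives
\[
(Z,\Zb|\Zb_{2})=-(Z,\Zb_{1}|\Zb_{1})=\eta.
\]
By (\ref{gram}) and its conjugate, the trace identity in (\ref{ids}) with $A=Z$
reads
\[
0=\lambda-\mu+(Z,\Zb|\Zb_{2})+(Z,\Zb_{2}|\Zb)-(Z,\Zb_{1}|\Zb_{1})=5\eta.
\]
Hence $\eta=\lambda=\mu=0$. Together with (\ref{z1}) and conjugation, this
shows that $(Z,\Zb|C)=0$ for every bivector $C$.

We also have $(Z,Z_{1}|C)=0$ for every $C$. For $C=Z,Z_{1},Z_{2}$ its values
are $\psi$, $\lambda$, and $\lambda'-\chi$. For $C=\Zb,\Zb_{1}$ it vanishes by
the conjugate of (\ref{z3}). For $C=\Zb_{2}$, apply $\partial$ to
$(Z,Z_{1}|\Zb_{1})=0$ and use (\ref{z1}) and the conjugate of (\ref{z2}).

Now fix a constant real bivector $C$. Differentiating $(Z,Z_{1}|C)=0$ gives
$(Z,Z_{2}|C)=0$. Differentiating $(Z,\Zb|C)=0$ twice gives $(Z,\Zb_{1}|C)=0$
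and $(Z,\Zb_{2}|C)=-\beta(\Zb,\Zb_{1}|C)=0$. Thus $W(C)Z=0$ on the open set.
By differentiation and conjugation, $W(C)$ annihilates the whole basis of
bivectors. So $W=0$.
\end{proof}

If $W\neq0$ and $\psi\equiv0$, Lemma \ref{L3} shows that $\beta\equiv0$, and
the cone is quadratic by (F1). This proves the second assertion of Theorem
\ref{T2}, and also the first when $\psi\equiv0$.

\subsection{Counting zeros}

It remains to consider $\Phi\equiv0$ and $\psi\not\equiv0$. By (\ref{dpsi}) and
(\ref{degrees}), $\bar{\psi}$ is a holomorphic section with exactly four zeros,
counted with multiplicity. These are the analogues of the four principal null
directions. We suppose that $\beta\not\equiv0$ and derive a contradiction.

We use the similarity principle \cite{Vekua} in the following form. Let
$\varphi$ be $C^{1}$ on a disc, or on a disc with its center removed. Suppose
$|\db\varphi|\leq m|\varphi|$, where $m$ is in $L^{3}$ of the disc. Then
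$\varphi=e^{\rho}h$, where $\rho$ is continuous on the full disc and $h$ is
holomorphic on the domain of $\varphi$. One takes for $\rho$ the Cauchy
transform of $\db\varphi/\varphi$, with this quotient set to zero where
$\varphi=0$.

\paragraph{Away from the zeros of $\psi$.}
Here (\ref{key}) is a quadratic equation for $\beta'$ with nonzero leading
coefficient, so $|\db\beta|\leq c|\beta|$ locally. The complement of the zeros
of $\psi$ is connected and $\beta$ does not vanish identically on it. By the
similarity principle, the zeros of $\beta$ in this complement are isolated and
have positive index.

\paragraph{At a zero of $\psi$.}
Let $\psi$ have a zero of order $k$ at $z=0$, where $1\leq k\leq4$. Then $\psi$
is $\bar{z}^{k}$ times a nonvanishing antiholomorphic function. On a small
punctured disc, away from the zeros of $\beta$, set $U=\bar{z}\beta'/\beta$.
Multiplying (\ref{key}) by $\bar{z}^{2}/(\psi\beta^{2})$ gives
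\[
U^{2}-\bigl(k+O(|z|)\bigr)U+\tfrac{1}{3}k(k-1)+O(|z|)=0.
\]
So $U$ is bounded and $(U-j_{+})(U-j_{-})=O(|z|)$, where
\[
j_{\pm}=\frac{1}{2}\left(k\pm\sqrt{\frac{k(4-k)}{3}}\right).
\]
Because $1\leq k\leq4$, both roots are real and lie in $[0,k]$. The domain of
$U$ is a punctured disc with a discrete set removed, so it is connected. After
shrinking the disc, it follows that
\[
U=j+O(|z|^{1/2})
\]
for a single root $j$. The exponent $1/2$ allows for the double root at $k=4$.

The function $\varphi=|z|^{-2j}\beta$ therefore satisfies
$|\db\varphi|\leq c|z|^{-1/2}|\varphi|$ on the punctured disc, and $|z|^{-1/2}$
is in $L^{3}$. So $\varphi=e^{\rho}h$. Since $\beta$ is bounded, $h$ has at most
a pole at the origin. Thus
\[
\beta=\bigl(c_{0}+o(1)\bigr)\,z^{\ell}|z|^{2j},\qquad c_{0}\neq0,\quad\ell\in\mathbb{Z}.
\]
In particular the zeros of $\beta$ do not accumulate at the origin, and the
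index of $\beta$ there is $\ell$.

Now we use the smoothness of $\beta$ at the origin. The last formula shows that
its leading Taylor polynomial is $c_{0}z^{\ell}|z|^{2j}$, of degree $\ell+2j$.
A homogeneous polynomial in $z$ and $\bar{z}$ has no angular frequency greater
in absolute value than its degree. Hence $-\ell\leq\ell+2j$, which gives
\[
\ell\geq-j\geq-k.
\]

\paragraph{The total.}
The section $\beta$ has finitely many zeros. The orders $k$ add up to $4$, so
the indices of $\beta$ add up to at least $-4$. By (\ref{degrees}) they add up
to $-6$. This contradiction shows that $\beta\equiv0$. The cone is quadratic by
(F1), and Theorem \ref{T2} is proved.

\section{Reduction to Weyl geometry}

Theorem \ref{T2} says nothing at events where $W=0$. To reach those events we
follow the cubic form along light rays. We then prove Theorem \ref{T3} and show
why its hypotheses are needed.

\subsection{Propagation along light rays}

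\begin{lemma}\label{L4}
For a compatible pair in four dimensions, if $\beta$ vanishes in the direction
of a light ray at one event of the ray, then it does so at every event of the
ray.
\end{lemma}

\begin{proof}
Give the ray an affine parameter $\xi$ for $\nabla$, and identify the cotangent
spaces along it by parallel transport. The tangent $v$ is constant. By
Hamilton's equations and (\ref{compat}), the direction of the wave covector
$p_{0}$ is constant too. On a short segment of the ray, $H$ becomes a family of
functions $H_{\xi}(p)$ defined near $p_{0}$, and (\ref{compat2}) gives
\[
\frac{\partial H_{\xi}}{\partial\xi}=Q\,p(v)+\alpha(v)H_{\xi}.
\]
On the fixed hyperplane $p(v)=0$, the functions $H_{\xi}$ therefore differ only
by smooth nonvanishing factors. This hyperplane is tangent to each cone
$\Sigma_{x}$ at $p_{0}$. The divisibility condition in (F2) is unchanged by
such a factor, so it holds for all $\xi$ in the segment or for none. By (F3) it
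is equivalent to the vanishing of $\beta$ at $v$.
\end{proof}

\subsection{The vacuum equation}

We now prove Theorem \ref{T3}. Consider an open set on which every cone is
quadratic. A quadric is determined by nine of its points in general position,
so the cones define a smooth conformal structure $[g]$. It is Lorentzian by
convexity. We use the theorem of Matveev and Scholz \cite{MS}: if $n\geq3$ and
all null geodesics of an indefinite conformal structure are autoparallels of a
symmetric connection, then that connection is projectively equivalent to a Weyl
connection for the conformal structure. For this Weyl connection, $\Phi=0$ says
that $\Ric(v,v)=0$ on null vectors. The symmetric part of $\Ric$ is then
proportional to $g$, which is the Einstein--Weyl equation.

Part (a) now follows from Theorem \ref{T2} and Eq.~(\ref{flat}). Under the
first hypothesis of (b), Lemma \ref{L4} shows that $\beta$ vanishes in every
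null direction at every event. Under the second, the cubic form is analytic on
the connected bundle of celestial spheres and vanishes on an open subset, so it
vanishes everywhere. In both cases all cones are quadratic by (F1).

For (c), apply (\ref{decomp}) to the Weyl connection, with $v$ null and
$p=g(v,\cdot)$. Since $p(R(X,Y)v)=0$,
\[
p\bigl(W(X,Y)v\bigr)=P(X,v)\,p(Y)-P(Y,v)\,p(X).
\]
The endomorphisms $W(X,Y)$ preserve the cone exactly when the left side always
vanishes. This holds exactly when every null vector is an eigenvector of
$g^{-1}P$, that is, when $P$ is proportional to $g$. Equivalently, the full
Ricci tensor is proportional to $g$. The antisymmetric part of $\Ric$ is a
nonzero multiple of the curl of the Weyl vector, so for an Einstein--Weyl
connection this condition is integrability. The connection is then locally the
Levi-Civita connection of an Einstein metric. This completes the proof. The
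last computation is close to L\"ubbe's comparison of the projective and
conformal Weyl tensors \cite{Lubbe}.

\subsection{The role of the hypotheses}

The vacuum equation cannot be replaced by a bound on the size of $\Phi$ or by
the null energy condition $\Phi\geq0$. In Theorem \ref{T1} we may take
$d\mathsf{h}/d\tau$ negative and as small as we like. Some curvature is also
needed, because any constant convex cone in flat space satisfies the vacuum
equation.

The vacuum conclusion fails for $n\geq6$. Take the product of
$\mathbb{R}^{n-4}$ with a nonflat, Ricci-flat Riemannian four-manifold, with
the product connection. Choose a nonquadratic, strongly convex dispersion
relation that depends only on the flat momenta and on the squared norm of the
remaining momentum. A small quartic perturbation of the Lorentzian relation
will do. The cones are parallel, so the pair is compatible and $\kappa=0$.
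Hence $\Phi=0$, while $W=R$ does not vanish identically.

We have not settled the vacuum problem for $n=5$, and we have not classified
all compatible pairs with $\Phi\neq0$.

\section{A brief summary}

We removed the assumption of quadratic light cones from the Ehlers, Pirani,
Schild program. The requirement that light rays be autoparallel becomes the
first order condition $D_{i}H=Qp_{i}$. It is solved, for any positive function
$r(t)$, by
\[
\prod_{i}\left(\frac{p_{i}}{a_{i}}\right)^{a_{i}}=e^{-r(t)}\sum_{i}p_{i},
\qquad\Gamma_{ii}^{i}=-\frac{dr}{dt}.
\]
These solutions approximate every spatially flat Robertson--Walker spacetime.
Where the Hubble rate changes, their free fall is not that of any Weyl
connection. Compatibility of light with free fall therefore implies neither a
conformal structure nor a Weyl connection.

In four dimensions, the vanishing of Ricci focusing gives the tidal shear four
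zeros on the celestial sphere, unless it vanishes identically. The identity
(\ref{key}) then makes the total index of a nonzero cubic form at least $-4$,
while topology requires $-6$. Together with the case of vanishing shear, this
shows that the light cones are quadratic wherever a vacuum spacetime is
projectively curved. There the Lorentzian conformal structure, the Weyl
connection, and the Einstein--Weyl equation all follow from compatibility and
the single equation $\Phi=0$.

\begin{thebibliography}{99}

\bibitem{EPS} J. Ehlers, F. A. E. Pirani, and A. Schild, The geometry of free
fall and light propagation, in \emph{General Relativity: Papers in Honour of
J. L. Synge}, Clarendon Press (1972), 63--84; reprinted in Gen. Relativ.
Gravit. 44 (2012) 1587--1609.

\bibitem{MS} V. S. Matveev and E. Scholz, Light cone and Weyl compatibility of
conformal and projective structures, Gen. Relativ. Gravit. 52 (2020) 66,
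arXiv:2001.01494.

\bibitem{MT} V. S. Matveev and A. Trautman, A criterion for compatibility of
conformal and projective structures, Commun. Math. Phys. 329 (2014) 821--825,
arXiv:1302.2329.

\bibitem{Wheeler} J. T. Wheeler, Geometry from geodesics: fine-tuning Ehlers,
Pirani, and Schild, arXiv preprint (April 2024).

\bibitem{LP} C. L\"ammerzahl and V. Perlick, Finsler geometry as a model for
relativistic gravity, arXiv:1802.10043.

\bibitem{BJS} A. N. Bernal, M. A. Javaloyes, and M. S\'anchez, Foundations of
Finsler spacetimes from the observers' viewpoint, Universe 6 (2020) 55,
arXiv:2003.00455.

\bibitem{TV} R. K. Tavakol and N. Van den Bergh, Finsler spaces and the
underlying geometry of space-time, Phys. Lett. A 112 (1985) 23--25.

\bibitem{Pfeifer} C. Pfeifer, Finsler spacetime geometry in physics,
arXiv:1903.10185.

\bibitem{Busemann} H. Busemann, Timelike spaces, Dissertationes Math. 53
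(1967).

\bibitem{Socie} \'E. Soci\'e-M\'ethou, Caract\'erisation des ellipso\"{\i}des
par leurs groupes d'automorphismes, Ann. Sci. \'Ecole Norm. Sup. 35 (2002)
537--548.

\bibitem{HS} J. Holland and G. Sparling, Causal geometries, null geodesics, and
gravity, arXiv:1106.5254.

\bibitem{Makhmali} O. Makhmali, Differential geometric aspects of causal
structures, SIGMA 14 (2018) 080, arXiv:1704.02542.

\bibitem{Krynski} W. Kry\'nski, Null geodesics and rigidity of cone structures
in dimension three, arXiv:2612.34296.

\bibitem{JS} M. A. Javaloyes and M. S\'anchez, On the definition and examples
of cones and Finsler spacetimes, arXiv:1805.06978.

\bibitem{Weyl} H. Weyl, Zur Infinitesimalgeometrie: Einordnung der projektiven
und der konformen Auffassung, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.
(1921) 99--112.

\bibitem{Asanov} G. S. Asanov, \emph{Finsler Geometry, Relativity and Gauge
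Theories}, Reidel (1985).

\bibitem{Ferapontov} E. V. Ferapontov, Integrable systems in projective
differential geometry, Kyushu J. Math. 54 (2000) 183--215.

\bibitem{Hopf} H. Hopf, \emph{Differential Geometry in the Large}, Lecture
Notes in Mathematics 1000, Springer (1983).

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry},
Cambridge University Press (1994).

\bibitem{CG} M. Craizer and R. A. Garcia, Quadratic points of surfaces in
projective 3-space, arXiv:1711.10743.

\bibitem{Vekua} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon
Press (1962).

\end{thebibliography}

\end{document}
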